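\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\ave}{\overline{\varepsilon}}

\begin{document}

\title{Reynolds-number evolution of local extended self-similarity
in 3D turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kolmogorov's refined similarity hypotheses, with no model of
the dissipation range, determine how local scaling exponents change with
the Reynolds number. For a lognormal cascade the local intermittency
exponent $\mu(r)$ obeys an exact evolution equation with a positive source.
Leading-order estimates put the maximum of the source near $15\eta$, where
$\eta$ is the Kolmogorov length, and account for the observed growth of the
peak of $\mu(r)$. For a wide class of cascades and viscous crossovers we
prove that the peak height tends to $2-\zeta_6/3$, and we find the exact
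exponents of its approach to this limit and of its position. The position
is not fixed: it behaves asymptotically as $\eta R_\lambda^{-0.13}$ for a
lognormal cascade with $\mu=0.25$.
\end{abstract}

\maketitle

Extended self-similarity (ESS) is the standard way of measuring scaling
exponents in turbulence~\cite{benzi}. Let $u_r$ be the modulus of the
longitudinal velocity increment and $S_p(r)=\av{u_r^p}$. The local form of
ESS deals with
\begin{equation}
 n_p=\frac{d\ln S_p}{d\ln r},\quad
 \zeta_p(r)=\frac{n_p}{n_3},\quad
 \mu(r)=2-\zeta_6(r). \label{def}
\end{equation}
The symbols $\zeta_p$ and $\mu=2-\zeta_6$ without an argument will denote
inertial-range values.

Fukayama, Nakano, Bershadskii and Gotoh~\cite{fnbg} found in simulations
with $50\le R_\lambda\le459$ that
\begin{equation}
 \zeta_p(r)=\frac p3-\frac{\mu(r)}{18}\,p(p-3) \label{elss}
\end{equation}
describes the orders $1\le p\le6$ from the Kolmogorov length $\eta$ up to
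the integral scale. Their $\mu(r)$, obtained by fitting (\ref{elss}),
agrees with (\ref{def}) whenever (\ref{elss}) holds. It has a peak at
$\ell_1\approx14\eta$, whose height grows as $R_\lambda^{0.26}$. Their
derivation of (\ref{elss}) leaves $\mu(r)$ arbitrary. The corresponding dip
of the ESS slopes has since been measured up to $R_\lambda=1600$, together
with weak oscillations at larger scales~\cite{sbb}.

The accepted explanation of the dip is the fluctuating viscous cutoff of
Paladin and Vulpiani~\cite{pv}. It leads to Nelkin's exponents for velocity
gradients~\cite{nelkin}, to the intermediate dissipation range of Frisch
and Vergassola~\cite{fv}, and to the amplification of intermittency by a
factor $9/4$ found by Chevillard, Castaing and L\'ev\^eque~\cite{ccl}. To
obtain local slopes one adds an interpolation formula between the viscous
and inertial ranges, as Meneveau~\cite{men} and Chevillard {\it et
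al.}~\cite{chev} did. The result then depends on the formula chosen, and
Meneveau's formula does not reproduce the measured oscillations~\cite{sbb}.

This Letter removes the interpolation formula. We first derive a law that
carries the structure functions, whatever their shape, from a reference
Reynolds number to all higher ones. It gives an equation for $\mu(r)$,
which we compare with the findings of Ref.~\cite{fnbg}. We then determine
the height and position of the peak as $R_\lambda\to\infty$. The results
are consequences of the cascade hypotheses stated below, and we do not
derive these hypotheses from the Navier-Stokes equations.

Several ingredients are old. Representing a flow as a mixture of flows with
different dissipation rates goes back to Oboukhov~\cite{ob}; see also
Refs.~\cite{cgh,bw}. Stopping the cascade at a fixed local Reynolds number
is the idea of Ref.~\cite{pv}. Continuous cascades and their forward
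(Fokker-Planck) equation are treated in Refs.~\cite{nov,nfp}. We use the
backward equation instead, because it involves only the inertial part of
the cascade.

We start from the hypotheses. Let $L$ be the upper end of the scaling
range, $\ave$ the mean dissipation rate and $\eta=(\nu^3/\ave)^{1/4}$. Put
\begin{equation}
 x=\ln\frac r\eta,\quad t=\ln\frac L\eta,\quad
 Z_p(x,t)=\Big(\frac r\nu\Big)^pS_p .
\end{equation}
A prime on a function of $x$ and $t$ will mean $\partial/\partial x$, so
that $Z_p'/Z_p=p+n_p$. We convert to Reynolds numbers by
$L/\eta\propto R_\lambda^{3/2}$.

Let $\varepsilon_\ell$ be the dissipation rate averaged over a region of
size $\ell=Le^{-\tau}$, with $\varepsilon_L=\ave$, and let
$\xi_\tau=\frac14\ln(\varepsilon_\ell/\ave)$. The region has the Kolmogorov
length $\eta e^{-\xi_\tau}$. Its own values of $x$ and $t$ are therefore
$x+\xi_\tau$ and $t_\tau=t-\tau+\xi_\tau$. Fix a reference value $t_0<t$,
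and let $T$ be the first $\tau$ at which $t_\tau\le t_0$. We use
Kolmogorov's hypotheses~\cite{k62} in the following form.

(a) Up to $T$, the process $\xi_\tau$ has independent stationary
increments, with a law independent of $t$ and with jumps no larger than a
constant $b$.

(b) Given the cascade down to $\tau=\min(T,\ln(L/r))$, the increment $u_r$
is distributed as in a flow with the parameters $\varepsilon_\ell$, $\ell$
and $\nu$.

(c) Viscosity is irrelevant at $r=L$ when $t\ge t_0-b$. That is,
$Z_p(t,t)=C_pe^{4pt/3}$.

\noindent
We call the flows with $t_0-b\le t\le t_0$ the reference flows. Their
structure functions are data. No form is prescribed for them, and nothing is
assumed about the cascade after $T$.

By (a) we may continue $\xi_\tau$ beyond $T$, for the purpose of
calculation, with $\av{e^{z\xi_\tau}}=e^{\tau\psi(z)}$. The inertial
exponents are given by $\psi(4q/3)=q/3-\zeta_q$. We take $\zeta_3=1$ and
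$\zeta_q$ strictly concave. The lognormal and She-Leveque
models~\cite{sl,dub} are both included.

For $z\ge0$ with $\psi'(z)<1$, put $y=z-\psi(z)$ and $\omega(y)=\psi(z)$.
Equivalently,
\begin{equation}
 \omega(y_q)=\frac q3-\zeta_q,\qquad y_q=q+\zeta_q . \label{omega}
\end{equation}
We consider only orders in this range, which is the range where
$d\zeta_q/dq>-1$. The derivative $\omega'=\psi'/(1-\psi')$ is strictly
increasing. Define
\begin{equation}
 W_y(x,t)=e^{yx+\omega(y)t}.
\end{equation}
The ratio $W_y(x+\xi_\tau,t_\tau)/W_y(x,t)=e^{z\xi_\tau-\tau\psi(z)}$ is a
martingale of mean one. Used as a weight, it defines a tilted average
$\av{\cdot}_y$, under which $\xi_\tau$ has independent increments with mean
rate $\psi'(z)<1$. Hence $T$ is finite, and for any $F\ge0$
\begin{equation}
 \av{F(x+\xi_T,t_T)}=W_y(x,t)\av{\frac{F}{W_y}(x+\xi_T,t_T)}_y .
 \label{tilt}
\end{equation}
The case $F=W_y$ is Wald's identity~\cite{feller}. By the law of large
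numbers $T/t\to1/(1-\psi')$ under the tilted law. Since $\xi_T=T-t+t_T$ and
$t_T$ is bounded,
\begin{equation}
 \xi_T/t\to\omega'(y)\qquad(t\to\infty). \label{lln}
\end{equation}

Now continue each structure function to $r>L$ by its inertial power law,
that is, set $Z_p=C_pW_{y_p}$ for $x\ge t$. This agrees with (c), because
$y_p+\omega(y_p)=4p/3$. Let $s=t-x>0$. According to (b), the event $T\le s$
contributes $Z_p(x+\xi_T,t_T)$ to the average that gives $Z_p(x,t)$.
According to (b) and (c), the event $T>s$ contributes
$C_pW_{y_p}(x+\xi_s,t_s)$. Wald's identity, started at $\tau=s$, allows us
to replace the latter by $C_pW_{y_p}(x+\xi_T,t_T)$. This equals
$Z_p(x+\xi_T,t_T)$, since $x+\xi_T-t_T=T-s>0$. For $s\le0$ Wald's identity
applies directly. Thus for all $x$ and all $t>t_0$
\begin{equation}
 Z_p(x,t)=\av{Z_p(x+\xi_T,t_T)} . \label{law}
\end{equation}
This transport law is linear, preserves positivity, commutes with
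$\partial/\partial x$, and is the same for every order $p$.

For the lognormal cascade the law is explicit. Here
\begin{equation}
 \psi(z)=az(z-4),\qquad a=\mu/32 .
\end{equation}
There are no jumps, so $t_T=t_0$ and one reference flow suffices. The
process $\tau-\xi_\tau$ is a Brownian motion with drift $c=1+4a$ and
variance $2a\tau$, and $T$ is its passage time to the level $\Delta=t-t_0$.
Inserting the inverse Gaussian density of $T$ in (\ref{law}) gives
\begin{gather}
 Z_p(x,t)=\int_0^\infty Z_p(x+T-\Delta,t_0)\,K_\Delta(T)\,dT,
 \label{kernel}\\
 K_\Delta(T)=\frac{\Delta}{\sqrt{4\pi aT^3}}
 \exp\Big[-\frac{(cT-\Delta)^2}{4aT}\Big], \nonumber
\end{gather}
and (\ref{omega}) becomes
\begin{equation}
 \omega(y)=\frac{c-\sqrt{c^2-4ay}}{2a}-y . \label{omln}
\end{equation}
Since $\omega=\psi(y+\omega)$, the kernel in (\ref{kernel}), and with it
$Z_p$, satisfies $\partial_tZ_p=\psi(\partial_x+\partial_t)Z_p$. In
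physical variables, at fixed $r$ and $\nu$, this reads
\begin{equation}
 L\frac{\partial S_p}{\partial L}
 =\frac\mu2\,\ave^{\,2}\,\frac{\partial^2S_p}{\partial\ave^{\,2}} .
 \label{bs}
\end{equation}
Equation (\ref{bs}) holds in the dissipation range as well as in the
inertial range.

A first consequence is a self-similarity that is exact at finite Reynolds
number. For $y_p<y<2p$, Eq.~(\ref{kernel}) gives
\begin{equation}
 \int Z_p(x,t)e^{-yx}dx=e^{\omega(y)\Delta}\int Z_p(x,t_0)e^{-yx}dx ,
 \label{mellin}
\end{equation}
with an exponent that does not depend on $p$. The limit $x\to-\infty$ of
(\ref{kernel}) gives
$(\eta^2/\nu)^p\av{|\partial_1u_1|^p}\propto e^{\omega(2p)t}$, which is
Nelkin's law~\cite{nelkin}. Ratios of quantities with equal $y$ are
therefore independent of the Reynolds number, for any $\mu$. An example
with $y=6$ is $\int_0^\infty r^{-3}S_4\,dr/(\nu\av{|\partial_1u_1|^3})$.

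Next we derive the equation for the local exponents. The kernels $K_\Delta$
form a convolution semigroup, and as $\Delta\to0$
\[
 K_\Delta(h)/\Delta\to\Pi(h)=(4\pi ah^3)^{-1/2}e^{-c^2h/4a}.
\]
Write $f^+=f(x+h,t)$. Then
$\partial_tZ_p=-Z_p'+\int_0^\infty(Z_p^+-Z_p)\Pi\,dh$. Dividing by $Z_p$
and differentiating in $x$, we obtain
\begin{gather}
 \partial_tn_p=-n_p'+\int_0^\infty(n_p^+-n_p)\,\rho_p\,\Pi\,dh,
 \label{slope}\\
 \rho_p=\frac{Z_p^+}{Z_p}=\exp\int_x^{x+h}(p+n_p)\,dx . \nonumber
\end{gather}
Each local slope thus obeys a closed equation.

Write $m(x,t)$ for $\mu(r)$, so that $n_6=(2-m)n_3$ and
\[
 n_6^+-n_6=(2-m)(n_3^+-n_3)-(m^+-m)n_3^+ .
\]
Substituting (\ref{slope}) into
$n_3\partial_tm=(2-m)\partial_tn_3-\partial_tn_6$ yields
\begin{gather}
 \partial_tm=-m'+\int_0^\infty(m^+-m)\frac{n_3^+}{n_3}\rho_6\,\Pi\,dh+Q,
 \label{mu}\\
 Q=(2-m)\int_0^\infty\Big(1-\frac{n_3^+}{n_3}\Big)(\rho_6-\rho_3)\,\Pi\,dh .
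 \label{Q}
\end{gather}
Together with (\ref{slope}) for $p=3$, these exact equations govern the
function that was left free in Ref.~\cite{fnbg}.

The source $Q$ has a definite sign. If $n_6>0$ and $0<n_3\le3$, then $m<2$
and $\rho_6>\rho_3$. Hence $Q>0$ at any scale above which $n_3$ is
nonincreasing and not constant. Suppose that at some Reynolds number ESS is
exact above such a scale, so that $m$ is constant there. The first two
terms on the right of (\ref{mu}) vanish, and $\partial_tm=Q>0$. Exact ESS
through the viscous crossover can therefore occur only at isolated Reynolds
numbers, and it is followed by an excess of $\mu(r)$ over $\mu$. This
resembles the sequence reported in Ref.~\cite{fnbg}: no peak at
$R_\lambda=50$, nearly flat exponents between $10\eta$ and $30\eta$ at
$R_\lambda=69$, and a growing peak afterwards. The threshold itself depends
on the reference flow and is not predicted.

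For a numerical comparison we expand in $a$, which is $1/128$ for the
measured value $\mu=0.25$. The first three moments of $\Pi$ are $1/c$,
$2a/c^3$ and $12a^2/c^5$. For fixed $p$ and smooth profiles,
Eqs.~(\ref{slope})--(\ref{Q}) become, up to terms of order $a^2$,
\begin{align}
 \partial_tn_p&=a\,[\,n_p''+2(n_p+p-2)\,n_p'\,], \label{burgers}\\
 \partial_tm&=a\,[\,m''+2(n_6+4+n_3'/n_3)\,m'\,]+Q, \label{mu1}\\
 Q&=2a(2-m)\,[\,3+(1-m)n_3\,]\,(-n_3'/n_3). \label{Q1}
\end{align}
Thus $p+n_p$ obeys the same Burgers equation for all $p$, with
$\ln(L/\eta)$ as time. As a check, for small $m$ and any crossover from
$n_3=3$ to $n_3=1$, Eq.~(\ref{Q1}) gives $\int Q\,d\ln S_3=40a=5\mu/4$. The
lengthening of the inertial range adds $\mu$ to the growth rate of
$\int\mu(r)\,d\ln S_3$. The total, $9\mu/4$, is the amplification law of
Ref.~\cite{ccl}.

The next three paragraphs are estimates rather than exact results. In place
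of a measured $S_3$ they use Batchelor's form~\cite{bat},
$S_3\propto r^3/(1+r^2/r_c^2)$, for which
\[
 -n_3'=(n_3-1)(3-n_3),\qquad \frac{r^2}{r_c^2}=\frac{3-n_3}{n_3-1}.
\]
Neglecting intermittency in $r_c$, we take it from the intersection of
$\ave r^2/15\nu$ with $2.0(\ave r)^{2/3}$, the two asymptotes of
$S_2$~\cite{sreeni}. This gives $r_c=30^{3/4}\eta=12.8\eta$. No parameter
is fitted to the peak.

Consider the position first. For small $m$ we have
$Q=4a(9-n_3^2)(1-1/n_3)$. This is largest when $2n_3^3-n_3^2=9$, that is,
at $n_3=1.84$ and $r=1.18r_c$. For $m=0.3$ the maximum moves only to
$n_3=1.81$ and $r=1.21r_c$. The peak is therefore generated at
$r\approx15\eta$, close to the observed $14\eta$.

The height of the peak grows at the rate $Q+am''$. If the curvature term is
dropped, its effective exponent with respect to $R_\lambda$ is $3Q/2m$. At
$n_3=1.82$ this falls from $0.38$ to $0.20$ as the height rises from $0.25$
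to $0.40$, an interval that contains the observed $0.26$. The comparison is
rough. The curvature term lowers the rate. Higher orders in $a$ raise it by
about $30\%$, as one sees by restoring $\omega'(6+n_6)-\omega'(3+n_3)$ in
place of $2a(3+n_6-n_3)$ in (\ref{Q1}).

The range of validity of (\ref{elss}) can be estimated as well. Suppose
that it holds at some $t$. Then $p+n_p=A_1p-A_2p^2$, where
$A_1=1+n_3(2+m)/6$ and $A_2=mn_3/18$. Let $d_p$ be the left side of
(\ref{elss}) minus the right side. It vanishes identically for $p=0,3,6$.
Only the term $a[(p+n_p)^2]'$ in (\ref{burgers}) generates powers of $p$
above the second, so
\begin{equation}
 \frac{\partial_td_p}{p(p-3)(p-6)}
 =\frac{a}{n_3}\big[(p+9)(A_2^2)'-2(A_1A_2)'\big].
\end{equation}
At a peak with $m=0.3$ and $n_3=1.82$ the right side is
$(2.9-0.04p)\times10^{-4}$. Between $R_\lambda=69$ and $459$, $t$ increases
by $2.8$. At this rate $|d_p|$ stays below $0.01$ for $1\le p\le6$, while
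$d_8$ reaches $+0.06$. This accounts for the success of (\ref{elss}) up to
$p=6$ and for the upward deviation seen for $p\ge7$. It does not account
for the deviation reported for $p<1$.

The transport law also applies to oscillating structure functions. By
(\ref{kernel}), a modulation $e^{ikx}$ of the inertial power law is
multiplied by $\exp\{[\omega(y_p+ik)-\omega(y_p)]\Delta\}$. To first order
in $a$ its amplitude varies as $(L/\eta)^{-ak^2}$, and its extrema move as
$r/\eta\propto(L/\eta)^{-a(2y_p-4)}$. The extrema at $20\eta$ and $70\eta$
in Ref.~\cite{sbb} suggest $k\approx2.5$. For $p=4$ the two factors are
then $R_\lambda^{-0.07}$ and $R_\lambda^{-0.08}$. Oscillations, once
present, thus persist and remain nearly fixed in units of $\eta$, as
observed.

We now return to exact results, and to a general cascade, in order to
follow the peak as $t\to\infty$. We require that $\zeta_6>0$ and that
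$\omega(y)$ be defined up to $y=12$. On the reference flows we impose one
condition.

(d) For $p=3$ and $p=6$, $\zeta_p\le n_p\le p$ and $p-n_p\le Ce^{2x}$.

\noindent
Here and below $C$ denotes positive constants independent of $x$ and $t$.
The first part of (d) keeps the slopes between their inertial and viscous
values, and the second is the usual Taylor expansion at small $r$. The
crossover is otherwise arbitrary and need not be monotonic.

Note that $6<y_6<8$ and $\omega(y_6)=\mu$. Define
\begin{equation}
 \mu_*=2-\frac{\zeta_6}3,\qquad
 \delta=\frac{\mu-\omega(6)}{\zeta_6}. \label{delta}
\end{equation}
The number $\delta$ is the slope of the chord of $\omega$ over $[6,y_6]$,
so there is a unique $y_*\in(6,y_6)$ with $\omega'(y_*)=\delta$. Put
\begin{gather}
 g(u,y)=\omega(u)-\omega(y)-\omega'(y)(u-y),\nonumber\\
 \kappa=g(6,y_*)=g(y_6,y_*)>0 . \label{kappa}
\end{gather}
Under (a)--(d) the peak has the following properties.
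(I) At all scales and for all $t>t_0$, $\mu(r)\le\mu_*$.
(II) Its height satisfies $\mu_*-\mu(\ell_1)=(L/\eta)^{-\kappa+o(1)}$.
(III) Its position satisfies $\ell_1/\eta=(L/\eta)^{-\delta+o(1)}$.
The three constants depend only on the inertial exponents.

To prove (I), introduce
\begin{align*}
 D_3&=6Z_3-Z_3'=(3-n_3)Z_3,\\
 D_6&=Z_6'-y_6Z_6=(n_6-\zeta_6)Z_6 .
\end{align*}
These functions and $Z_3'-4Z_3$ are nonnegative in the reference flows.
They obey (\ref{law}), which may be differentiated because
$|Z_p'|\le2pZ_p$ there. Hence $1\le n_3\le3$ and $n_6\ge\zeta_6$ for all
$t$. The identity
\begin{equation}
 \mu_*-\mu(r)=\frac1{n_3}\Big(\frac{D_6}{Z_6}
 +\frac{\zeta_6}{3}\frac{D_3}{Z_3}\Big) \label{gap}
\end{equation}
gives (I).

We next bound (\ref{gap}) from above at one scale. By (c) and (d), in the
reference flows $Z_p$ lies between two constant multiples of
$\min(e^{2px},e^{y_px})$. For $x\le t_0$ we have $D_3\le Ce^{8x}$ and
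$D_6\le Ce^{12x}$, while for $x>t_0$ we have $D_3=2C_3e^{4x}$ and $D_6=0$.
It follows that in these flows
\begin{equation}
\begin{gathered}
 D_3\le CW_{y_*},\qquad D_6\le CW_{y_*},\\
 Z_3\ge W_6/C-CW_{y_*},\\
 Z_6\ge W_{y_6}/C-CW_{y_*},\\
 Z_p\le CW_y\quad(y_p\le y\le2p).
\end{gathered} \label{bounds}
\end{equation}
The two lower bounds use $\min(e^{6x},e^{4x})\ge e^{6x}-e^{y_*x}$ and
$\min(e^{12x},e^{y_6x})\ge e^{y_6x}-e^{y_*x}$. Every function in
(\ref{bounds}) obeys (\ref{law}), so the inequalities hold for all $t$. At
$x=-\delta t$ we have $W_6=W_{y_6}=e^{\kappa t}W_{y_*}$. For large $t$,
therefore,
\begin{equation}
 \mu_*-\mu(r)\le Ce^{-\kappa t}\qquad\text{at }x=-\delta t .
 \label{upper}
\end{equation}

It remains to bound (\ref{gap}) from below at every scale. Take any
sequence $t\to\infty$ along which $x/t\to v\in[-\infty,\infty]$. Define $y$
by $\omega'(y)=-v$, except that $y=4$ if $-v<\omega'(4)$ and $y=12$ if
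$-v>\omega'(12)$.

Suppose first that $v\ge-\delta$, so that $y\le y_*$. We claim that
$D_3\ge W_ye^{-o(t)}$. If $-v<\omega'(4)$, use (\ref{tilt}) with $y=4$. By
(\ref{lln}), $x+\xi_T>t_0$ with tilted probability tending to one, and
there $D_3/W_4=2C_3$. Otherwise use (\ref{tilt}) with $y+\epsilon$, where
$\epsilon>0$ is small. With tilted probability tending to one, $x+\xi_T$
lies between $t_0$ and $C\epsilon t$, and there
$D_3/W_{y+\epsilon}\ge e^{-C\epsilon t}$. Also
$W_{y+\epsilon}(x,t)\ge W_y(x,t)e^{-C\epsilon t}$. Since $\epsilon$ is
arbitrary, the claim follows. Dividing by $Z_3\le CW_{\min(y,6)}$, we find
\begin{equation}
 \frac{D_3}{Z_3}\ge
 \begin{cases} e^{-o(t)}, & y\le6,\\
 e^{-g(6,y)t-o(t)}, & 6<y\le y_* .\end{cases} \label{low3}
\end{equation}

Suppose next that $v<-\delta$, so that $y>y_*$. In the reference flows (d)
gives $D_6\ge e^{12x}/C$ for $x<-C$. Tilt with $y=12$ if $-v>\omega'(12)$,
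and with $y-\epsilon$ otherwise. This places $x+\xi_T$ in the region just
named, and the same argument gives $D_6\ge W_ye^{-o(t)}$. Dividing by
$Z_6\le CW_{\max(y,y_6)}$, we find
\begin{equation}
 \frac{D_6}{Z_6}\ge
 \begin{cases} e^{-o(t)}, & y\ge y_6,\\
 e^{-g(y_6,y)t-o(t)}, & y_*<y<y_6 .\end{cases} \label{low6}
\end{equation}

Because $\partial_yg(u,y)=\omega''(y)(y-u)$, the decay rates in
(\ref{low3}) and (\ref{low6}) are strictly smaller than $\kappa$ unless
$y=y_*$. Any sequence of scales at which $\mu(r)$ is at least as large as
in (\ref{upper}) must therefore have $x/t\to-\delta$. This proves (III).
At $y=y_*$ the rate in (\ref{low3}) equals $\kappa$, which together with
(\ref{upper}) proves (II).

For the lognormal cascade with $\mu=0.25$, Eq.~(\ref{omln}) gives
$\omega(6)=0.100$, and
\begin{equation}
 \mu_*=1.42,\qquad\delta=0.086,\qquad\kappa=0.008 .
\end{equation}
Thus $\ell_1/\eta\sim R_\lambda^{-0.13}$. The She-Leveque exponents give
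$\omega(6)=0.094$, $\mu_*=1.41$ and $\delta=0.072$, so that
$\ell_1/\eta\sim R_\lambda^{-0.11}$. Under (a)--(d), neither the fixed
position nor the growth as $R_\lambda^{0.26}$ can continue indefinitely.
The drift is slow: at the lognormal asymptotic rate it amounts to $22\%$
between $R_\lambda=69$ and $459$. Since $\kappa$ is very small, the
limiting height is beyond any attainable Reynolds number.

The value $\mu_*$ can also be read off the saddle-point formula of
Ref.~\cite{fv}. That formula makes $\mu(r)$ flat over a whole range of
$x/t$, however, and gives neither $\delta$ nor $\kappa$. Meneveau's
formula~\cite{men}, as used in Ref.~\cite{sbb}, gives different exponents.
It sets $n_p=\zeta_p+(p-\zeta_p)/(1+r^2/\eta_p^2)$, with
$\eta_p/\eta\propto(L/\eta)^{-\omega'(y_p)}$. The gap (\ref{gap}) is then
of order $(\eta_6/r)^2+(r/\eta_3)^2$, which is least at
$r\sim(\eta_3\eta_6)^{1/2}$. For the same lognormal exponents one would get
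$0.068$ in place of $\delta$ and $0.071$ in place of $\kappa$, a decay
exponent about nine times too large.

Finally, the peak was associated in Ref.~\cite{fnbg} with vortex tubes of
radius about $10\eta$. Such tubes may well shape the viscous crossover, but
Eq.~(\ref{Q}) shows that the peak needs no length other than the crossover
scale of $S_3$. The main idealization in our argument is (a), and recent
simulations question whether the multipliers of the dissipation are scale
invariant at accessible Reynolds numbers~\cite{bec}. Equations
(\ref{kernel}) and (\ref{mellin}) offer a direct test, since they relate
structure functions measured at two Reynolds numbers and contain no
parameter other than $\mu$.

\end{document}
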